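\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\Gamma_\alpha}
\newcommand{\C}{\mathcal{C}}
\newcommand{\f}{\infty}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{The dimensions of intersections of a Cantor set with its translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha\in(1/3,1/2)$ let $\Gamma_\alpha=\{\sum_{i\ge1}\epsilon_i\alpha^i:\epsilon_i\in\{0,1\}\}$ and $s=\dim_H\Gamma_\alpha$. Baker and Kong introduced the set $D_\alpha$ of values taken by $\dim_H(\Gamma_\alpha\cap(\Gamma_\alpha+t))$ when $t$ has a unique $\alpha$-expansion with digits $-1,0,1$. They computed it for $\alpha\le\frac{3-\sqrt5}{2}$ and for $\alpha\ge\alpha_{KL}\approx0.39433$, and showed that it contains an interval for the parameters in between. We determine $D_\alpha$ for every $\alpha$. It is a finite union of points and intervals outside a zero-dimensional set of parameters, but it can have infinitely many non-trivial components.

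We then remove the uniqueness assumption. For Lebesgue almost every $\alpha$, the dimensions of all non-empty intersections $\Gamma_\alpha\cap(\Gamma_\alpha+t)$ form exactly the set $D_\alpha\cup[2s-1,s]$. This answers a question of Li and Xiao for almost every parameter. The formula does not hold for every parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Given $\alpha\in(0,1/2)$, consider the Cantor set
$$\G:=\Big\{\sum_{i=1}^\f\epsilon_i\alpha^i:\epsilon_i\in\{0,1\}\Big\},\qquad\text{whose dimension is}\qquad s=s(\alpha):=\frac{\log2}{-\log\alpha}.$$
It meets its translate $\G+t$ exactly when $t=\sum_{i\ge1}c_i\alpha^i$ for some $(c_i)\in\{-1,0,1\}^\N$. Such a sequence is called an \emph{expansion} of $t$. When $\alpha<1/3$ expansions are unique, and the dimension of the intersection can be read from the frequency of the digit $0$. From now on we take $\alpha\in(1/3,1/2)$. Then $\G-\G$ is an interval, and most of its points have many expansions. Li and Xiao \cite{LX} asked for a description of
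$$E_\alpha:=\{\dim_H(\G\cap(\G+t)):t\in\G-\G\}$$
in this range. Baker and Kong \cite{BK} approached the question through the subset
$$D_\alpha:=\{\dim_H(\G\cap(\G+t)):t\text{ has a unique expansion}\}.$$
Building on \cite{KLD}, they found a transition at a Komornik--Loreti constant $\alpha_{KL}\approx0.39433$. The set $D_\alpha$ is an explicit finite set for $\alpha>\alpha_{KL}$, is an explicit countably infinite set at $\alpha_{KL}$, and contains an interval for $\alpha<\alpha_{KL}$. They also showed that $D_\alpha=[0,s]$ precisely when $\alpha\le\frac{3-\sqrt5}2$. Results of this kind were later obtained for other Cantor sets by Cai and Komornik \cite{CK}, and for the Sierpi\'nski gasket by Cai and Li \cite{CL}. To our knowledge, $D_\alpha$ has not been determined for any $\alpha\in(\frac{3-\sqrt5}2,\alpha_{KL})$, nor $E_\alpha$ for any $\alpha>\frac{3-\sqrt5}2$. Here we determine $D_\alpha$ for every $\alpha$ and $E_\alpha$ for almost every $\alpha$.

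The statements require some notation. For $e\in\{0,1\}^\N$, let $\widehat e\in\{-1,0,1\}^\N$ be obtained by giving the ones of $e$ alternating signs, beginning with $+$. Let $\rho(e)$ be the unique solution in $(1/3,1/2]$ of
$$\sum_{i=1}^\f(1+\widehat e_i)x^i=1.$$
For $k\ge2$ define a substitution $\theta_k$ and a contraction $\phi_k$ of $[0,1]$ by
$$\theta_k(0)=10^{k-2}1,\qquad\theta_k(1)=10^{k-1},\qquad\phi_k(x)=\frac{k-1-x}{k}.$$
Put $b_1=1^\f$, and $b_k=\theta_k(10^\f)$ for $k\ge2$.

The \emph{type} of $\alpha$ is the finite or infinite sequence $(k_1,k_2,\ldots)$ constructed as follows. Let $\Theta_0$ and $\Phi_0$ be identity maps. Given $\Theta_{n-1}$ and $\Phi_{n-1}$, set
$$k_n:=\min\{k\ge1:\alpha\ge\rho(\Theta_{n-1}(b_k))\},\qquad\text{where }\min\emptyset=\f.$$
If $k_n\in\{1,\f\}$ we stop. Otherwise we continue with $\Theta_n=\Theta_{n-1}\circ\theta_{k_n}$ and $\Phi_n=\Phi_{n-1}\circ\phi_{k_n}$. To each term of the type we attach the set
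$$J_n:=\Phi_{n-1}\Big(\Big[0,1-\frac1{k_n-1}\Big]\Big),$$
read as $\emptyset$ if $k_n=1$ and as $\Phi_{n-1}([0,1])$ if $k_n=\f$. Thus $J_n$ is a point if $k_n=2$ and a non-trivial interval if $k_n\ge3$.

\begin{theorem}\label{th:11}
For every $\alpha\in(1/3,1/2)$,
$$D_\alpha=s\cdot\Big(\{0,1\}\cup\overline{\bigcup_nJ_n}\Big),$$
where the bar denotes closure.
\end{theorem}

The cases computed in \cite{BK} are the types $(\f)$, $(2,\ldots,2,1)$ and $(2,2,2,\ldots)$. To describe some consequences in the remaining range, put $\alpha_k:=\rho(b_k)$ and $\gamma_k:=\rho((10^{k-1})^\f)$. These algebraic numbers satisfy
$$\sqrt2-1=\gamma_1=\alpha_1>\gamma_2>\alpha_2>\gamma_3>\alpha_3>\cdots\longrightarrow\tfrac{3-\sqrt5}2,$$
with $\gamma_2\approx0.39661$, $\alpha_2\approx0.39392$, $\gamma_3\approx0.38783$ and $\alpha_3\approx0.38756$.

\begin{theorem}\label{th:12}
\begin{enumerate}
\item If $\gamma_{k+1}\le\alpha<\gamma_k$, then the largest element of $D_\alpha\setminus\{s\}$ is $(1-1/k)s$. If $\gamma_{k+1}\le\alpha<\alpha_k$, then $D_\alpha=[0,(1-1/k)s]\cup\{s\}$.
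\item Every infinite sequence of integers $k_n\ge2$ is the type of exactly one $\alpha$, and these parameters form a set of Hausdorff dimension zero. For all other $\alpha$, the set $s^{-1}D_\alpha$ is a finite union of rational points and closed intervals with rational endpoints.
\end{enumerate}
\end{theorem}

Our last theorem concerns all translations. For a typical parameter, the translations with several expansions add the interval $[2s-1,s]$ to $D_\alpha$, and add nothing else.

\begin{theorem}\label{th:13}
There is a set $\mathcal N$, with $\dim_H\mathcal N<0.92$ and $\dim_H(\mathcal N\setminus[\alpha_3,\alpha_{KL}])=0$, and a constant $\alpha_*\in[\alpha_3,\gamma_3]$, such that the following hold for every $\alpha\in(1/3,1/2)\setminus\mathcal N$.
\begin{enumerate}
\item $E_\alpha=D_\alpha\cup[2s-1,s]$.
\item $E_\alpha=[0,s]$ if and only if $\alpha<\alpha_*$.
\end{enumerate}
\end{theorem}

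For instance, $E_\alpha=[0,s/2]\cup[2s-1,s]$ for almost every $\alpha\in(\gamma_3,\alpha_2)$, and $E_\alpha=\{0\}\cup[2s-1,s]$ for all $\alpha>\gamma_2$ outside a set of dimension zero. An exceptional set is unavoidable, since (1) is false for $\alpha=\sqrt2-1$. We do not determine $E_\alpha$ on $\mathcal N$, and we do not claim that the bound $0.92$ is optimal.

The closest result to Theorem \ref{th:13} that we know of is due to Jiang and Xi \cite[Theorem 1.5]{JX}. They fix a positive slope $a\ne1$ and show that, outside a zero-dimensional set of $\alpha\in[\frac{\sqrt3-1}2,\frac12)$, every set $\G\cap(a\G+t)$ with at least two points has dimension $2s-1$. Translates correspond to the excluded slope $a=1$, where the answer is quite different. One step of our proof, Proposition \ref{prop:45} and the two lemmas preceding it, adapts their method. Like theirs, our proof relies on theorems of Hochman \cite{H} and Shmerkin \cite{S14,S19}.

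Theorems \ref{th:11} and \ref{th:12} are proved by renormalisation. The order and the substitutions that we use come from the kneading theory of unimodal maps, where $\theta_k$ is a case of the $*$-product of Derrida, Gervois and Pomeau \cite{DGP}. For the connection between that theory and unique expansions see \cite{AC,BCIT}. Digit frequency sets of greedy expansions were described by Boyland, de Carvalho and Hall \cite{BCH}. Those sets are convex, unlike $D_\alpha$.

Section \ref{sec:2} collects the facts about expansions and self-similar measures that we need. Theorems \ref{th:11} and \ref{th:12} are proved in Section \ref{sec:3}, and Theorem \ref{th:13} in Section \ref{sec:4}. Section \ref{sec:5} gives a parameter for which $D_\alpha$ has infinitely many non-trivial components, and treats $\alpha=\sqrt2-1$.

\section{Preliminaries}\label{sec:2}

Write $\Omega=\{-1,0,1\}$, $\ell=\alpha/(1-\alpha)\in(1/2,1)$ and $I=[-\ell,\ell]=\G-\G$. For a finite or infinite sequence $c$ let $\pi(c)=\sum_ic_i\alpha^i$. The shift is denoted by $\sigma$. The sequences $\sigma^nc$, $n\ge0$, are the \emph{tails} of $c$, and we say that $c$ \emph{ends with} each of them. Two words are \emph{incomparable} if neither is a prefix of the other. The lower and upper frequencies of the digit $0$ in $c$ are denoted by $\underline d(c)$ and $\overline d(c)$, and by $d(c)$ when they agree.

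For $w\in\Omega^n$ put $T_wx=\alpha^{-n}(x-\pi(w))$. Then $w$ begins an expansion of $x$ if and only if $T_wx\in I$. The points with two possible first digits form the \emph{switch region}
$$S:=\{x:\alpha(1-\ell)\le|x|\le\alpha\ell\}.$$
So $x$ has more than one expansion if and only if $T_wx\in S$ for some word $w$, possibly empty.

The first lemma is standard; see \cite{LX} and \cite[(1.2) and Lemma 2.3]{BK}. The dimension formula follows by covering with basic intervals and applying the mass distribution principle to the uniform measure.

\begin{lemma}\label{lem:21}
The set $\G\cap(\G+t)$ is the union, over all expansions $c$ of $t$, of the sets
$$\{\pi(\epsilon):\epsilon_i\in\{0,1\}\cap(\{0,1\}+c_i)\text{ for all }i\}.$$
The set corresponding to $c$ has Hausdorff dimension $s\,\underline d(c)$.
\end{lemma}

We use the usual criterion for uniqueness in the following numerical form.

\begin{lemma}\label{lem:22}
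Let $c\in\Omega^\N$ and $y_n=\pi(\sigma^nc)$.
\begin{enumerate}
\item If $|y_n|<1-\ell$ for all $n$, then $c$ is the only expansion of $\pi(c)$.
\item Suppose that $c$ ends with neither $1^\f$ nor $(-1)^\f$. If $c$ is the only expansion of $\pi(c)$, then $|y_n|<1-\ell$ for all large $n$. If no $y_n$ lies in the interior of $S$, then $|y_n|\le1-\ell$ for all large $n$.
\item If $\alpha>\frac{3-\sqrt5}2$ and $|y_n|\le1-\ell$ for all $n$, then $c=\pm\widehat e$ for some $e\in\{0,1\}^\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a digit $a$ we have $T_ay_{n-1}=y_n+c_n-a$. Under the hypothesis of (1), this lies in $I$ only for $a=c_n$.

In (2) we have $|y_n|<\ell$ for all $n$. Suppose $c_n\ne1$. Taking $a=c_n+1$, we see that $y_n\ge1-\ell$ forces $y_{n-1}\in S$, and that $y_n>1-\ell$ forces $y_{n-1}$ into the interior of $S$. If instead $c_n=1$, then $y_n=y_{n-1}/\alpha-1\le y_{n-1}$. So the required upper bound for $y_n$ holds from the first digit different from $1$ onwards. The lower bound is symmetric.

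In (3) we have $1-\ell<\alpha$. If $c_n=1$, then $y_{n-1}=\alpha(1+y_n)>0$ and $y_n=y_{n-1}/\alpha-1<0$. The signs are opposite if $c_n=-1$, and a digit $0$ preserves the sign. Hence the non-zero digits alternate.
\end{proof}

Call $\alpha$ \emph{separated} if there is $r>0$ such that, for infinitely many $n$, we have $|P(\alpha)|\ge r^n$ for every non-zero polynomial $P$ of degree at most $n$ with coefficients in $\{-4,\ldots,4\}$. Every rational $\alpha\in(1/3,1/2)$ is separated, because its denominator is at least $5$. Throughout, $\xi=(\xi_i)$ is a sequence of independent random digits taking the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and $\nu_\alpha$ is the law of $\pi(\xi)$.

\begin{lemma}\label{lem:23}
Outside a set of Hausdorff dimension zero, every $\alpha\in(1/3,1/2)$ is separated, and for every $\alpha\in(2^{-3/2},1/2)$ the measure $\nu_\alpha$ is equivalent to Lebesgue measure on $I$.
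\end{lemma}

The first assertion is \cite[Theorem 1.8]{H}, applied to the digits $\{-2,\ldots,2\}$. Absolute continuity is \cite[Theorem 1.2]{S14}, since the similarity dimension $3s/2$ of $\nu_\alpha$ exceeds one for $\alpha>2^{-3/2}$. An absolutely continuous self-similar measure is equivalent to Lebesgue measure on its support \cite{PSS}.

We also need Shmerkin's Frostman estimate \cite[Theorem 6.2 and Lemma 1.7]{S19}. Consider finitely many maps $x\mapsto\lambda x+u_i$, with $0<\lambda<1$ and probabilities $p_i$. Suppose that for some $r>0$ and infinitely many $j$, the translation parts of the compositions given by distinct words of length $j$ differ by at least $r^j$. Then for every $\kappa<\min\{1,\log(\max_ip_i)/\log\lambda\}$, the self-similar measure of an interval of length $h\le1$ is $O(h^\kappa)$.

\begin{lemma}\label{lem:24}
Let $\alpha$ be separated, let $p$ be a probability vector on $\{-2,\ldots,2\}^m$, and put $M=\max\{\alpha^m,\max_wp(w)\}$. There is a constant $C$ such that for all $x\in\R$ and $j\ge1$,
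$$\sum_{|x-\pi(w^1\cdots w^j)|\le2\alpha^{mj}}p(w^1)\cdots p(w^j)\le C(2M)^j.$$
\end{lemma}

\begin{proof}
We may assume $M<1$. The maps $x\mapsto\alpha^mx+\pi(w)$ with $p(w)>0$ satisfy the separation hypothesis above at the levels $j=\lfloor n/m\rfloor$, where $n$ is as in the definition of a separated parameter. The sum is at most the self-similar measure of $[x-4\alpha^{mj},x+4\alpha^{mj}]$. Now choose $\kappa<\log M/\log\alpha^m$ with $\alpha^{m\kappa}\le2M$.
\end{proof}

\section{Proof of Theorem \ref{th:11} and Theorem \ref{th:12}}\label{sec:3}

Order $\{0,1\}^\N$ by declaring $e<e'$ when $\widehat e$ is lexicographically smaller than $\widehat{e'}$. Equivalently, for all sequences $u,v$,
\begin{equation}\label{eq:31}
0u<1v,\qquad 0u<0v\iff u<v,\qquad 1u<1v\iff u>v.
\end{equation}
The continuous function $g(e):=\pi(\widehat e)$ takes values in $[0,\alpha]$ and satisfies $g(0u)=\alpha g(u)$ and $g(1u)=\alpha(1-g(u))$. Since $\alpha<1/2$, it is strictly increasing. The series defining $\rho(e)$ increases with $x$ and equals $\ell+g(e)$ at $x=\alpha$. Therefore
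\begin{equation}\label{eq:32}
g(e)<1-\ell\iff\alpha<\rho(e),\qquad g(e)=1-\ell\iff\alpha=\rho(e).
\end{equation}
In particular $\rho$ is strictly decreasing.

Write $[j]$ for the block $10^{j-1}$. A sequence that begins with $1$ and has infinitely many ones is a concatenation of such blocks in a unique way. If $u$ and $v$ begin with $1$, then \eqref{eq:31} gives
\begin{equation}\label{eq:33}
[i]u<[j]v\iff i<j,\text{ or }i=j\text{ and }u>v.
\end{equation}
For $k\ge2$ we have $\theta_k(0)=[k-1][1]$ and $\theta_k(1)=[k]$. Thus $b_k=[k]a_k$, where
$$a_k:=\theta_k(0^\f)=([k-1][1])^\f\ge1^\f,$$
and $b_1<b_2<\cdots$. By \eqref{eq:31} and \eqref{eq:33}, each $\theta_k$ is strictly increasing. Counting zeros gives
\begin{equation}\label{eq:34}
\underline d(\theta_k(z))=\phi_k(\overline d(z)),\qquad\overline d(\theta_k(z))=\phi_k(\underline d(z)).
\end{equation}

A \emph{cut} is an open set $\C\subset\{0,1\}^\N$ such that $e<e'\in\C$ implies $e\in\C$. A sequence is \emph{$\C$-admissible} if it has infinitely many ones and all of its tails lie in $\C$. Put
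$$k(\C):=\min\{k\ge1:b_k\notin\C\}\in\N\cup\{\f\}.$$
The preimage of a cut under $\theta_k$ is again a cut. Our first lemma constructs admissible sequences.

\begin{lemma}\label{lem:31}
Let $\C$ be a cut and $k=k(\C)$. If $k=1$, there is no $\C$-admissible sequence. If $2\le k\le\f$, then every $x\in[0,1-\frac1{k-1}]$ equals $d(e)$ for some $\C$-admissible $e$.
\end{lemma}

\begin{proof}
A sequence with infinitely many ones has a tail that equals $1^\f$ or begins with $10$. This tail is at least $b_1$, which settles the case $k=1$. If $k=2$, take $e=1^\f$.

Now let $2\le j<k$. Since $b_j\in\C$ and $\C$ is open, there is $N\ge1$ such that $\C$ contains every sequence beginning with $[j]([j-1][1])^N$. Given $\lambda\in[0,1]$, let $e=v_1v_2\cdots$, where
$$v_i=[j]^{\lfloor\lambda i/j\rfloor}\,([j-1][1])^N\,[1]^{\lfloor(1-\lambda)i\rfloor}.$$
A tail of $e$ that begins with $0$, or with a block shorter than $[j]$, or with $[j][j]$, is smaller than $b_j$. Every other tail begins with $[j]([j-1][1])^N$. So $e$ is admissible. The word $v_i$ has length $i+O(1)$ and contains $\lambda(1-1/j)i+O(1)$ zeros, whence $d(e)=\lambda(1-1/j)$.

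Only the case $k=\f$, $x=1$ remains. Here we take $e=[1][2][3]\cdots$, each tail of which lies below some $b_j$.
\end{proof}

The second lemma shows that all other frequencies come from the renormalised cut. We precede it with an observation. Every sequence $u$ satisfies $\theta_k(u)\ge a_k\ge1^\f$, so $1\theta_k(u)\le1^\f$. Sequences beginning with $0$ also lie below $1^\f$. Hence, for any $z$ and any $j\ge0$,
\begin{equation}\label{eq:35}
\sigma^j(1\theta_k(z))\le1^\f\qquad\text{or}\qquad\sigma^j(1\theta_k(z))=\theta_k(\sigma^iz)\text{ for some }0\le i<j.
\end{equation}

\begin{lemma}\label{lem:32}
Let $\C$ be a cut with $2\le k=k(\C)<\f$, and let $\C'=\theta_k^{-1}(\C)$.
\begin{enumerate}
\item If $z$ is $\C'$-admissible, then $\theta_k(z)$ is $\C$-admissible.
\item Let $e$ be $\C$-admissible. If $e$ does not contain the word $10^{k-1}$, then $\overline d(e)\le1-\frac1{k-1}$. If it does, then $e$ ends with $\theta_k(z)$ for some $\C'$-admissible $z$.
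\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from \eqref{eq:35}, because $1^\f\in\C$. The first part of (2) holds because all blocks of $e$ then have length at most $k-1$.

For the second part, note that all tails of $e$ are smaller than $b_k$. We claim that every tail $y\ge a_k$ has the form $\theta_k(0)y'$ or $\theta_k(1)y'$ with $y'\ge a_k$. By \eqref{eq:33}, the first block of $y$ is $[k]$ or $[k-1]$. In the first case $y=[k]y'<[k]a_k$, so $y'>a_k$. In the second case $y=[k-1]u\ge[k-1][1]a_k$, so $u\le[1]a_k$. This forces $u=[1]y'$ with $y'\ge a_k$, and the claim is proved.

A tail beginning with $10^{k-1}$ is larger than $a_k$. Applying the claim repeatedly, we write it as $\theta_k(z)$ with $z_1=1$. All tails of $z$ lie in $\C'$. Since $\theta_k(10^\f)=b_k\notin\C$, none of them equals $10^\f$. So $z$ has infinitely many ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:11}]
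Consider the cuts $\C_0=\{e:g(e)<1-\ell\}$ and $\C_n=\Theta_n^{-1}(\C_0)$. By \eqref{eq:32} we have $k_n=k(\C_{n-1})$. We first prove that
\begin{equation}\label{eq:36}
\{\underline d(e):e\text{ is }\C_0\text{-admissible}\}=\overline{\bigcup_nJ_n}.
\end{equation}
If the type is finite, the union is already closed. If it is infinite, the nested intervals $\Phi_n([0,1])$ shrink to a point $x_\f$. As $\emptyset\ne J_n\subset\Phi_{n-1}([0,1])$, the closure is then $\{x_\f\}\cup\bigcup_nJ_n$.

Let $e$ be $\C_0$-admissible, and apply Lemma \ref{lem:32}(2) repeatedly. By Lemma \ref{lem:31} we never arrive at a cut with $k(\C_{n-1})=1$. One possibility is that, for some $n$, the sequence $e$ ends with $\Theta_{n-1}(z)$ where $\overline d(z)\le1-\frac1{k_n-1}$; this inequality is automatic if $k_n=\f$. Then $\underline d(e)\in J_n$ by \eqref{eq:34}. The other possibility is that the type is infinite and, for every $n$, the sequence $e$ ends with an element of the image of $\Theta_n$. Then \eqref{eq:34} gives $\underline d(e)=x_\f$.

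Conversely, every point of $J_n$ is attained, by Lemma \ref{lem:31} for $\C_{n-1}$, Lemma \ref{lem:32}(1) and \eqref{eq:34}. If the type is infinite, the relations
$$z^{(n-1)}=1\,\theta_{k_n}(z^{(n)}),\qquad n\ge1,$$
determine sequences $z^{(n)}$, the first being $z^{(0)}=1\,\Theta_1(1)\,\Theta_2(1)\cdots$. Every $\C_n$ contains $1^\f$. So \eqref{eq:35} and induction on $j$ show that $\sigma^jz^{(n)}\in\C_n$ for all $j$ and $n$. Thus $z^{(0)}$ is $\C_0$-admissible, and $\underline d(z^{(0)})=x_\f$ by \eqref{eq:34}. This proves \eqref{eq:36}.

If $e$ is $\C_0$-admissible, then $|\pi(\sigma^n\widehat e)|=g(\sigma^ne)<1-\ell$ for all $n$, so $\widehat e$ is a unique expansion by Lemma \ref{lem:22}(1). The expansions $0^\f$ and $1^\f$ are also unique. By Lemma \ref{lem:21} and \eqref{eq:36}, $D_\alpha$ contains the set in the theorem.

If $\alpha\le\frac{3-\sqrt5}2$, then $g(b_k)<\alpha\le1-\ell$ for all $k$. So $k_1=\f$, the set in the theorem is $[0,s]$, and we are done. If $\alpha>\frac{3-\sqrt5}2$, then by Lemma \ref{lem:22}(2) and (3) a unique expansion ends either with a constant sequence or with $\pm\widehat e$ for a $\C_0$-admissible $e$. Lemma \ref{lem:21} and \eqref{eq:36} now give the reverse inclusion.
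\end{proof}

Since $\C_0$ shrinks as $\alpha$ increases, the proof also shows that
\begin{equation}\label{eq:37}
s(\alpha')^{-1}D_{\alpha'}\subset s(\alpha)^{-1}D_\alpha\qquad\text{whenever }\alpha<\alpha'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:12}]
By \eqref{eq:33} we have $b_{k-1}<(10^{k-1})^\f=\theta_k(b_1)<b_k$ for $k\ge2$. If $\gamma_{k+1}\le\alpha<\alpha_k$, the type is therefore $(k+1,1)$, and $J_1=[0,1-1/k]$. If $\alpha_k\le\alpha<\gamma_k$, then $k_1=k$ and $k_2\ge2$. In that case $J_2$ contains $\phi_k(0)=1-1/k$, and every $J_n$ lies in $[0,1-1/k]$. This proves (1).

For (2), fix an infinite sequence of integers $k_n\ge2$. Because $\theta_k(1)$ begins with $1$, the limits
$$u^{(n)}=\lim_{m\to\f}\theta_{k_{n+1}}\circ\cdots\circ\theta_{k_m}(1^\f)$$
exist. They begin with $1$, have infinitely many ones, and satisfy $u^{(n-1)}=\theta_{k_n}(u^{(n)})$. Hence $b_{k_n-1}<u^{(n-1)}<b_{k_n}$. For $\alpha=\rho(u^{(0)})$ it follows inductively that $\C_n=\{e:e<u^{(n)}\}$ and that the type is $(k_n)$.

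Any $\alpha$ whose type is infinite and begins with $k_1,\ldots,k_n$ satisfies
$$\rho(\Theta_n(10^\f))\le\alpha<\rho(\Theta_n(1^\f)).$$
The two sequences here share their first $k_1\cdots k_n$ digits, and the series defining $\rho$ has derivative at least $1$. So this interval has length at most $2^{1-k_1\cdots k_n}$, which gives uniqueness. Moreover $k_1\cdots k_n\ge2^{n-1}(k_1+\cdots+k_n)/n$, so for every $\varepsilon>0$,
$$\sum_{k_1,\ldots,k_n\ge2}2^{-\varepsilon k_1\cdots k_n}\le\Big(\sum_{k\ge2}2^{-\varepsilon2^{n-1}k/n}\Big)^n\longrightarrow0.$$
Thus the parameters of infinite type form a set of dimension zero. The last assertion is Theorem \ref{th:11} for finite types.
\end{proof}

\section{Proof of Theorem \ref{th:13}}\label{sec:4}

For $w\in\Omega^n$ let $\omega(w)=2^{\#\{i\,:\,w_i=0\}}$. This is the number of pairs of binary words with difference $w$, and $\mathbb P(\xi_1\cdots\xi_n=w)=4^{-n}\omega(w)$. Note also that
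\begin{equation}\label{eq:41}
2s-1=\frac{\log4\alpha}{-\log\alpha}=s\log_2(4\alpha).
\end{equation}

We first realise every value in $[2s-1,s]$. Prescribing the zeros of one expansion gives a lower bound for the dimension. Choosing its other digits at random prevents the remaining expansions from contributing more.

\begin{proposition}\label{prop:41}
If $\alpha$ is separated, then $[2s-1,s]\subset E_\alpha$.
\end{proposition}

\begin{proof}
By \eqref{eq:41} we must realise $\lambda s$, where $\lambda\le1$ and $2^\lambda\ge4\alpha$. Put $z_m=\lceil\lambda m\rceil$. A \emph{random $m$-word} consists of $z_m$ zeros followed by $m-z_m$ independent fair signs $\pm1$. Let $c$ be the concatenation of $j_1$ random $1$-words, $j_2$ random $2$-words, and so on, all independent of each other and of $\xi$. The integers $j_m\ge1$ are chosen below. Put $t=\pi(c)$ and $n_m=\sum_{i\le m}ij_i$. We always have $d(c)=\lambda$, so $\dim_H(\G\cap(\G+t))\ge\lambda s$ by Lemma \ref{lem:21}.

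By the same lemma, $\G\cap(\G+t)$ is covered by
$$N_n:=\sum_{w\in\Omega^n,\ T_wt\in I}\omega(w)$$
intervals of length $\ell\alpha^n$. Moreover
$$\mathbb EN_n\le4^n\,\mathbb P\Big(\Big|\sum_{i=1}^n(c_i-\xi_i)\alpha^i\Big|\le2\alpha^n\Big).$$
Take $n=n_m$ and condition on the first $n_{m-1}$ digits of $c-\xi$. The other digits form $j_m$ independent words with a common law $p$ on $\{-2,\ldots,2\}^m$. The largest atom of $c_i-\xi_i$ has mass $1/2$ when $c_i=0$, and mass $1/4$ when $c_i$ is a fair sign. Hence $\max p=2^{z_m}4^{-m}\ge\alpha^m$. Lemma \ref{lem:24} provides a constant $C_m$, independent of the $j_i$, such that
$$\mathbb EN_{n_m}\le4^{n_{m-1}}C_m2^{(z_m+1)j_m}.$$
Choose the $j_m$ successively so that $4^{n_{m-1}}C_m\le2^{j_m}$. Then $\mathbb EN_{n_m}\le2^{(\lambda+3/m)n_m}$. By Fatou's lemma, $\liminf_m2^{-(\lambda+3/m)n_m}N_{n_m}$ is almost surely finite. Therefore $\dim_H(\G\cap(\G+t))\le\lambda s$ almost surely.
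\end{proof}

It remains to exclude further values below $2s-1$. Let $V_\alpha$ consist of $1^\f$, $(-1)^\f$, and all $c\in\Omega^\N$ with $|\pi(\sigma^nc)|\le1-\ell$ for every $n$. Call $\alpha$ \emph{degenerate} if some number has two different expansions, each of which ends with an element of $V_\alpha$. We show that this is rare for $\alpha>\alpha_3$, by combining Lemma \ref{lem:32} with a transversality argument of the kind used in \cite{PS}.

\begin{lemma}\label{lem:42}
Only countably many $\alpha\in(\alpha_{KL},1/2)$ are degenerate. The degenerate $\alpha\in(\alpha_3,\alpha_{KL}]$ form a set of Hausdorff dimension at most $\frac{\log(7/3)}{-\log\alpha_{KL}}<0.92$.
\end{lemma}

\begin{proof}
Let $\alpha>\alpha_3$ and $c\in V_\alpha\setminus\{1^\f,(-1)^\f\}$. By Lemma \ref{lem:22}(3) and \eqref{eq:32},
\begin{equation}\label{eq:42}
c=\pm\widehat e,\qquad\text{where }\alpha\le\rho(\sigma^ne)\text{ for all }n.
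\end{equation}
If $\alpha>\alpha_{KL}$, then $c$ is a unique expansion for every parameter in $(\alpha_{KL},\alpha)$, by \eqref{eq:32} and Lemma \ref{lem:22}(1). Unique expansions for parameters above $\alpha_{KL}$ are eventually periodic (\cite{KLD}; see \cite[Lemma 3.3]{BK}). So a degenerate $\alpha>\alpha_{KL}$ is a zero of a non-zero power series with eventually periodic integer coefficients, and is algebraic.

For the second assertion we define two shift-invariant sets that do not depend on $\alpha$. Let $\mathcal G$ consist of the sequences $\pm\widehat e$ where $e$ does not contain $00$. Let $\mathcal R$ consist of the three constant sequences and the tails of all sequences $\pm\widehat{\theta_3(z)}$. In \eqref{eq:42} all tails of $e$ lie in the cut $\{u:u<b_3\}$. By Lemma \ref{lem:32}(2), every element of $V_\alpha$ therefore ends with an element of $\mathcal G\cup\mathcal R$.

We claim that the termwise differences of two elements of $\mathcal G\cup\mathcal R$ have $O((7/3)^n)$ prefixes of length $n$. The sets $\mathcal G$ and $\mathcal R$ have $O(\varphi^n)$ and $O(2^{n/3})$ such prefixes, where $\varphi=\frac{1+\sqrt5}2$. As $2^{1/3}\varphi<7/3$, we need only consider two elements of $\mathcal G$.

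These can be written as $(x_i-x_{i-1})_{i\ge1}$ and $(x'_i-x'_{i-1})_{i\ge1}$, where $x,x'$ are binary sequences containing neither $000$ nor $111$. Their difference is determined by $x-x'$. If two out of three consecutive entries of $x-x'$ equal $a\in\{-1,1\}$, then the remaining entry must be $-a$. In the table we give each pair of consecutive entries a weight, and add up the weights of the overlapping pairs that can come next.
$$\begin{array}{l|ccccc}
\text{pair}&(0,0)&(0,a)&(a,0)&(a,-a)&(a,a)\\ \hline
\text{weight}&42&28&30&35&15\\
\text{successors}&42+28+28&30+35&42+28&30+35+15&35
\end{array}$$
In each column the sum is at most $7/3$ times the weight. This proves the claim.

Next let $f(x)=\sum_{i\ge0}f_ix^i$ with $f_0\ge1$ and $|f_i|\le2$ for all $i$. For $0<x\le2/5$,
$$x^3\big(x^{-2}f(x)\big)'=-2f_0-f_1x+\sum_{i\ge3}(i-2)f_ix^i\le-2+2x+\frac{2x^3}{(1-x)^2}<-\frac45.$$
Consequently, if two such series share their first $n$ coefficients, then any zeros they have in $[1/3,\alpha_{KL}]$ are within $O(\alpha_{KL}^n)$ of each other.

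A degenerate $\alpha\in(\alpha_3,\alpha_{KL}]$ is a zero of $\sum_i(c_i-c_i')x^i$, where for some $N$ the sequences $c,c'$ differ within their first $N$ digits and $\sigma^Nc,\sigma^Nc'\in\mathcal G\cup\mathcal R$. After division by $\pm x^i$ for some $i\le N$, this series has the form just considered. For fixed $N$ and every large $n$, the parameters in question are thus covered by $O((7/3)^n)$ sets of diameter $O(\alpha_{KL}^n)$. Taking the union over $N$ finishes the proof.
\end{proof}

The next three results follow the scheme of Jiang and Xi \cite[Proposition 4.1 and Lemma 5.1]{JX}. One finds uniformly many returns to the switch region, counts the choices available at typical points, and then uses a reweighted self-similar measure to show that atypical points are seldom visited. We give full proofs in our setting, where the words carry the multiplicities $\omega(w)$.

\begin{lemma}\label{lem:43}
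If $\alpha$ is not degenerate, there are compact sets $S\subset Y\subset X\subset I$ and $\eta\in(0,1)$ such that:
\begin{enumerate}
\item $Y+[-\eta,\eta]\subset X$;
\item for every $y\in Y$ there is a digit $a$ with $T_ay\in Y$;
\item $\#\{w\in\Omega^m:T_wx\in Y\}\to\f$ as $m\to\f$, uniformly in $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in S$ and consider only words $w$ with $T_wx\in I$. Call $w$ \emph{live} if $T_{wv}x$ lies in the interior of $S$ for some word $v$, possibly empty. If $w$ is not live, then by Lemma \ref{lem:22}(2) every expansion of $x$ beginning with $w$ ends with an element of $V_\alpha$. So of any two incomparable words at least one is live.

There are two possible first digits $a,a'$ for $x$, and we may assume that $a$ is live. Then some word $av$ has two one-digit extensions. Together with $a'$ they form three pairwise incomparable words, at least two of which are live. Hence two incomparable words send $x$ into the interior of $S$.

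Put $S_\delta=\{x:[x-\delta,x+\delta]\subset S\}$. By continuity and compactness there are $\delta\in(0,1)$ and $n_0$ such that every $x\in S$ is sent into $S_\delta$ by two incomparable words of length at most $n_0$. These words are necessarily non-empty. Allowing $v$ to be empty, define
$$Y=\bigcup_{|v|\le n_0}T_v^{-1}(S_\delta),\qquad X=\bigcup_{|v|\le n_0}T_v^{-1}(S),\qquad\eta=\delta\alpha^{n_0}.$$
The inclusions and (1) are immediate. Every $y\in Y$ is sent into $S_\delta$ by a non-empty word of length at most $n_0$, whose first digit satisfies (2). Finally, by iteration, every $x\in X$ is sent into $S_\delta$ by $2^j$ pairwise incomparable words of length at most $(j+1)n_0$. Extending these words by means of (2) gives (3).
\end{proof}

With $Y$ as in Lemma \ref{lem:43}, put
$$G_m(x):=\sum_{w\in\Omega^m,\ T_wx\in Y}\omega(w).$$
By Lemma \ref{lem:43}(2), this is non-decreasing in $m$.

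\begin{lemma}\label{lem:44}
Suppose that $\alpha$ is not degenerate and that $\nu_\alpha$ is equivalent to Lebesgue measure on $I$. Let $1<q<4\alpha$ and $B_m=\{x\in I:G_m(x)<q^m\}$. Then $\Leb(B_m)\to0$.
\end{lemma}

\begin{proof}
Choose $Y_0\subset Y$ with $\nu_\alpha(Y_0)>0$ on which the density of $\nu_\alpha$ is bounded, say by $H$. For $j\le m$, conditioning on $\xi_1\cdots\xi_j$ gives
\begin{align*}
\mathbb P\big(\pi(\xi)\in B_m,\ \pi(\sigma^j\xi)\in Y_0\big)&\le H4^{-j}\sum_{w\in\Omega^j}\omega(w)\Leb(Y\cap T_wB_m)\\
&=H(4\alpha)^{-j}\int_{B_m}G_j(x)\,dx\le2H(4\alpha)^{-j}q^m.
\end{align*}
For fixed $R$, the sum of these bounds over $m-R<j\le m$ tends to zero as $m\to\f$. By stationarity,
$$\limsup_{m\to\f}\nu_\alpha(B_m)\le\mathbb P\big(\pi(\sigma^j\xi)\notin Y_0\text{ for all }1\le j\le R\big).$$
By ergodicity, the right-hand side tends to zero as $R\to\f$. So $\nu_\alpha(B_m)\to0$, and hence $\Leb(B_m)\to0$.
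\end{proof}

\begin{proposition}\label{prop:45}
Suppose that $\alpha$ is separated and not degenerate, and that $\nu_\alpha$ is equivalent to Lebesgue measure on $I$. Then $\dim_H(\G\cap(\G+t))\ge2s-1$ for every $t$ with more than one expansion.
\end{proposition}

\begin{proof}
Some $T_wt$ lies in $S$, and $\G\cap(\G+t)$ contains a similar copy of $\G\cap(\G+T_wt)$. We may therefore assume $t\in X$. Fix $q\in(1,4\alpha)$ and an integer $A\ge2$. By Lemmas \ref{lem:43} and \ref{lem:44} we can fix $m$ such that $\Leb(B_m)\le1/A$ and every $x\in X$ is sent into $Y$ by at least $A$ words of length $m$.

Partition $I$ into intervals, called cells, of a common length $\tau\in[\eta\alpha^m/2,\eta\alpha^m]$. A cell $Q$ is \emph{good} if it is not contained in $B_m$, and we then choose $x_Q\in Q\setminus B_m$. It is \emph{bad} if it is contained in $B_m$ and meets $X$, and we then choose $x_Q\in Q\cap X$. The other cells play no role. Let $W_Q=\{w\in\Omega^m:T_wx_Q\in Y\}$. By Lemma \ref{lem:43}(1), $T_w(Q)\subset X$ for all $w\in W_Q$. Define a probability vector $P_Q$ supported on $W_Q$, and a weight $r_Q$, by
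$$P_Q(w)=\frac{\omega(w)}{G_m(x_Q)},\quad r_Q=\frac\tau3\quad(Q\text{ good});\qquad P_Q(w)=\frac1{\#W_Q},\quad r_Q=\frac{A\tau}3\quad(Q\text{ bad}).$$
Then $r_QP_Q(w)\le\tau/3\le\alpha^m$ in both cases, and
$$\sum_w\max_Qr_QP_Q(w)\le\sum_Qr_Q\le\frac{2\ell+A\Leb(B_m)}3\le1.$$
Since $3^m\alpha^m\ge1$, there is consequently a probability vector $p$ on $\Omega^m$ with
\begin{equation}\label{eq:43}
r_QP_Q(w)\le p(w)\le\alpha^m\qquad\text{for all }Q\text{ and }w.
\end{equation}

We construct a random expansion $c=w^1w^2\cdots$ of $t$. Start with $x_0=t$. Given $x_{i-1}\in X$, let $Q_i$ be its cell, choose $w^i$ according to $P_{Q_i}$, and put $x_i=T_{w^i}x_{i-1}\in X$. Let $\beta_j$ be the number of $i\le j$ for which $Q_i$ is bad. Summing over the possible values of $(w^1,\ldots,w^j)$, and using \eqref{eq:43} and Lemma \ref{lem:24}, we obtain
$$\Big(\frac\tau3\Big)^j\,\mathbb EA^{\beta_j}=\sum\prod_{i=1}^jr_{Q_i}P_{Q_i}(w^i)\le\sum\prod_{i=1}^jp(w^i)\le C(2\alpha^m)^j.$$
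Thus $\mathbb EA^{\beta_j}\le C(12/\eta)^j$. By Markov's inequality and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:44}
\beta_j\le\kappa j\quad\text{for all large }j,\qquad\text{where }\kappa=\frac{\log(13/\eta)}{\log A}.
\end{equation}

Given $c$, choose the digits $\epsilon_i$ independently and uniformly from $\{0,1\}\cap(\{0,1\}+c_i)$. Let $\mu$ be the law of $y=\pi(\epsilon)\in\G\cap(\G+t)$. Two points of $\G$ at distance less than $(1-\ell)\alpha^n$ have the same first $n$ binary digits. Apply this both to $y=\pi(\epsilon)$ and to $y-t=\pi(\epsilon-c)$. It shows that all outcomes in the open ball $B(y,(1-\ell)\alpha^{mj})$ have the same first $mj$ digits of $\epsilon$ and of $c$. Hence
$$\mu\big(B(y,(1-\ell)\alpha^{mj})\big)\le\prod_{i=1}^j\frac{P_{Q_i}(w^i)}{\omega(w^i)}\le q^{-m(j-\beta_j)}.$$
By \eqref{eq:44} and the mass distribution principle,
$$\dim_H(\G\cap(\G+t))\ge(1-\kappa)\frac{\log q}{-\log\alpha}.$$
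The number $\eta$ depends on neither $A$ nor $q$. We let $A\to\f$ and $q\to4\alpha$, and use \eqref{eq:41}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:13}]
Let $\mathcal I$ be the set of $\alpha$ for which $D_\alpha\cup[2s-1,s]=[0,s]$. By \eqref{eq:37} and \eqref{eq:41}, if $\alpha\in\mathcal I$ then $(1/3,\alpha]\subset\mathcal I$. If $\alpha<\alpha_3$, then $k_1\ge4$, so $D_\alpha\supset[0,2s/3]$. In addition $2s-1<2s/3$, because $\alpha_3<2^{-4/3}$. Hence $(1/3,\alpha_3)\subset\mathcal I$. At $\alpha=\gamma_3$ we have $D_\alpha=[0,s/2]\cup\{s\}$ by Theorem \ref{th:12}, and $2s-1>s/2$ because $\gamma_3>2^{-3/2}$. So $\alpha_*:=\sup\mathcal I$ lies in $[\alpha_3,\gamma_3]$.

Let $\mathcal N$ consist of $\alpha_3$, $\alpha_*$, the exceptional set of Lemma \ref{lem:23}, and the degenerate parameters in $(\alpha_3,1/2)$. Lemma \ref{lem:42} gives the stated bounds on its dimension.

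Let $\alpha\notin\mathcal N$. By Proposition \ref{prop:41}, $E_\alpha\supset D_\alpha\cup[2s-1,s]$. If $\alpha<\alpha_3$, the right-hand side is $[0,s]$, so equality holds. If $\alpha>\alpha_3$, equality follows from Proposition \ref{prop:45}. This proves (1), and (2) follows from the definition of $\alpha_*$.
\end{proof}

Below $\alpha_*$ only Proposition \ref{prop:41} is needed. In particular $E_\alpha=[0,s]$ for every rational $\alpha\in(1/3,\alpha_*)$. This includes parameters such as $5/13$, for which $D_\alpha\ne[0,s]$.

\section{Examples}\label{sec:5}

The first example shows that the exceptional parameters in Theorem \ref{th:12}(2) cannot all be omitted.

\begin{example}
Let $\alpha$ be the parameter of type $(3,2,2,3,2,2,\ldots)$. Then $J_1=[0,1/2]$, $J_2=\{2/3\}$, $J_3=\{1/2\}$ and $J_{n+3}=\psi(J_n)$, where
$$\psi(x)=\phi_3\circ\phi_2\circ\phi_2(x)=\frac{7-x}{12}.$$
Theorem \ref{th:11} gives
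$$s^{-1}D_\alpha=\Big\{\frac7{13},1\Big\}\cup\bigcup_{n\ge0}\psi^n\Big(\Big[0,\frac12\Big]\cup\Big\{\frac23\Big\}\Big).$$
The map $\psi$ sends $[0,2/3]$ into $(1/2,2/3)$. So $D_\alpha$ has infinitely many isolated points, and infinitely many components that are non-trivial intervals.
\end{example}

The second example shows that Theorem \ref{th:13}(1) does not extend to every parameter. The intersection in it is taken from \cite[Section 5]{BK}.

\begin{example}
Let $\alpha=\sqrt2-1$. Its type is $(1)$, so $D_\alpha=\{0,s\}$. Since $1=2\alpha+\alpha^2$, the words $u=0(-1)(-1)$ and $v=(-1)10$ satisfy $\pi(u)=\pi(v)$. Put $t=\pi(u^\f)\approx-0.261$. The switch region is given approximately by $0.121\le|x|\le0.293$, so it contains $t$. Reading $u$ returns $t$ to itself through the approximate values $-0.631$ and $-0.522$, and reading $v$ does so through $0.369$ and $-0.108$. None of these four points lies in $S$. Hence the expansions of $t$ are exactly the concatenations of $u$ and $v$.

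By Lemma \ref{lem:21}, $\G\cap(\G+t)=\pi(\{000,100,010,011\}^\N)$, which has dimension $2s/3$. As $\alpha>2^{-4/3}$, we have $0<2s/3<2s-1$. Thus $E_\alpha$ contains a value outside $D_\alpha\cup[2s-1,s]$.
\end{example}

\end{document}
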